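# Large deviations and fluctuations of symmetric exclusion from homogenization alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato proved the hydrodynamic limit of the exclusion process on $\mathbb Z$ with conductances $c_k$ when the $1/c_k$ satisfy a law of large numbers. We show that this hypothesis is necessary and sufficient for the full dynamical large deviation principle, and that it yields the non-equilibrium central limit theorem. We also remove her technical condition in the subdiffusive case. The large deviation and fluctuation results hold in every dimension and on arbitrary weighted graphs, as soon as the one-particle semigroup converges weakly to a heat semigroup. No ellipticity, stationarity, moment bound or spectral gap is assumed.

## 1. Introduction

### 1.1 Setting

Let $V_n\subset\mathbb R^d$ be locally finite, and let $N=N_n\to\infty$ be such that
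$$m_n=N^{-1}\sum_{x\in V_n}\delta_x\to dx\quad\text{vaguely}.$$
Write $\langle f,g\rangle_n=\int fg\,dm_n$. Let $c_{xy}=c^n_{xy}\ge0$ be symmetric rates with $\sum_yc_{xy}<\infty$; the time scaling is included in them. We assume that the walk with generator $L_nf(x)=\sum_yc_{xy}(f(y)-f(x))$ does not explode, and denote its semigroup by $P^n_t$.

In the exclusion process $\eta_t\in\{0,1\}^{V_n}$, the values at $x$ and $y$ are exchanged when a Poisson clock of rate $c_{xy}$ rings. Its empirical measure is $\pi^n_t=\eta_tm_n$. We write $\nu_a$ for the product Bernoulli law with means $a(x)$.

Let $D$ be a symmetric nonnegative matrix, possibly degenerate. Put $A=\nabla\cdot D\nabla$ and $P_t=e^{tA}$. Our only hypothesis on the medium is
$$\langle\psi,P^n_t\varphi\rangle_n\to\int\psi\,P_t\varphi\,dx\qquad(t>0,\ \varphi,\psi\in C_c(\mathbb R^d)).\tag{Hom}$$

The *hydrodynamic limit* is the statement that $\pi^n_t\to P_t\gamma\,dx$ in probability whenever $\pi^n_0\to\gamma\,dx$ in probability. It implies (Hom): start from $\nu_\varphi$ with $0\le\varphi\le1$ and take expectations. So (Hom) cannot be weakened.

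### 1.2 Previous results

*Hydrodynamic limit.* On $\mathbb Z$, Faggionato [F1], and independently Jara and Landim [JL], proved it when the averages of $1/c_k$ tend to $\alpha\in(0,\infty)$. For $\alpha=\infty$, [F1] needs an extra condition (H). Jara [J] and Faggionato [F2] reduced the problem on general graphs to homogenization. For finite resistances, [J, §4.3] also notes that one-dimensional homogenization is equivalent to convergence of the resistance measures. The widest applications are to stationary ergodic point processes [F3, F4] and to i.i.d. conductances without moment conditions [CFS].

*Non-equilibrium fluctuations.* The best result I know with bond disorder is [JL]. It gives convergence of finite-dimensional distributions in $d=1$, for i.i.d. conductances bounded away from $0$ and $\infty$.

*Large deviations.* These are known for homogeneous exclusion [KOV], translation-invariant non-gradient gases [BFG], and one slow bond [FN]. Chen [C] proved superexponential replacement estimates on graphs under effective-resistance assumptions. I know of no earlier dynamical large deviation principle for the model of [F1], or for exclusion on a percolation cluster.

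### 1.3 New results

Fix $T>0$. Put $\chi(r)=r(1-r)$ and $|v|_D^2=v\cdot Dv$. All our measures lie in the vaguely compact set of measures dominated by $dx$ or by some $m_n$. Metrize this set by
$$\operatorname{dist}(\pi,\pi')=\sum_j2^{-j}\big(1\wedge|\pi(\varphi_j)-\pi'(\varphi_j)|\big)$$
with suitable $\varphi_j\in C_c^\infty$. For càdlàg paths let $\operatorname{dist}_T=\sup_{t\le T}\operatorname{dist}$. Large deviation principles (LDPs) have speed $N$, refer to $\operatorname{dist}_T$, and concern sets in the coordinate $\sigma$-field.

Let $\mathcal C$ be the set of continuous paths $\rho_t\,dx$ with $0\le\rho\le1$. For $H\in C_c^\infty([0,T]\times\mathbb R^d)$ put
$$\ell(\pi,H)=\pi_T(H_T)-\pi_0(H_0)-\int_0^T\pi_t(\partial_tH_t+AH_t)\,dt .$$
Define $I=\infty$ off $\mathcal C$, and on $\mathcal C$
$$I(\rho)=\sup_H\Big\{\ell(\rho,H)-\iint\chi(\rho)|\nabla H|_D^2\,dx\,dt\Big\}.$$
Let $I_\gamma(\rho)=I(\rho)$ if $\rho_0=\gamma$, and $I_\gamma(\rho)=\infty$ otherwise. Let
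$$h(b|\gamma)=\int\Big[b\log\frac b\gamma+(1-b)\log\frac{1-b}{1-\gamma}\Big]dx .$$

Functions $f_n:V_n\to[0,1]$ converge *strongly* to $f$ if $f_nm_n\to f\,dx$ and $f_n^2m_n\to f^2dx$ vaguely. Configurations $\eta^n$ have *profile* $\gamma$ if $\eta^nm_n\to\gamma\,dx$. They are *well mixed* if also $P^n_t\eta^n\to P_t\gamma$ strongly for each $t>0$.

**Theorem 1 (large deviations).** Assume (Hom).

(a) Start from $\nu_\gamma$, with $\gamma:\mathbb R^d\to(0,1)$ continuous. Then $\pi^n$ satisfies the LDP with good rate function $h(\rho_0|\gamma)+I(\rho)$.

(b) Start from deterministic configurations with a measurable profile $\gamma$. Then the LDP upper bound holds with the good rate function $I_\gamma$. The lower bound holds if the configurations are well mixed, or if $D=0$.

The only zero of $I_\gamma$ is $(P_t\gamma)_{t\le T}$. So (b) gives the hydrodynamic limit uniformly in time, with exponentially small error probability.

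The mixing condition cannot be dropped in general. On $\mathbb Z/n$, allow only jumps $\pm2/n$ and occupy exactly the even sites. The process is frozen, although $I_{1/2}$ is finite on some nonconstant paths.

**Theorem 2 (fluctuations).** Assume (Hom). Start either from $\nu_\gamma$ with $\gamma:\mathbb R^d\to[0,1]$ continuous, and put $\kappa=\chi(\gamma)$, or from well mixed configurations with profile $\gamma$, and put $\kappa=0$. Then the finite-dimensional distributions of
$$Y^n_t(\varphi)=\sqrt N\,\langle\eta_t-\mathbb E\eta_t,\varphi\rangle_n,\qquad\varphi\in C_c^\infty,$$
converge to those of a centered Gaussian field. For $s\le t$,
$$\mathbb E\,Y_s(\psi)Y_t(\varphi)=\int\kappa\,P_s\psi\,P_t\varphi\,dx+2\int_0^s\!\!\int\chi(P_r\gamma)\,\nabla P_{s-r}\psi\cdot D\nabla P_{t-r}\varphi\,dx\,dr .$$

**Theorem 3 (the model of [F1]).** Let $V_n=\mathbb Z/n$ and $N=n$, and give the bond $\{k/n,(k+1)/n\}$ the rate $n^2c_k>0$. Let $\alpha\in(0,\infty]$ and $D=1/\alpha$. The following are equivalent.

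1. $R_n(x,y):=n^{-1}\sum_{\lfloor nx\rfloor\le k<\lfloor ny\rfloor}c_k^{-1}\to\alpha(y-x)$ for all $x<y$.
2. (Hom) holds.
3. The hydrodynamic limit holds.
4. For every $\gamma$ and every sequence of configurations with profile $\gamma$, the full LDP holds with rate function $I_\gamma$.

If these hold with $\alpha<\infty$, every such sequence is well mixed, so Theorem 2 also applies to it.

For $\alpha<\infty$, condition 1 is exactly the hypothesis of [F1, Theorem 1]. For $\alpha=\infty$, it replaces condition (H) of [F1, Theorem 2]. It implies non-explosion [F1, §2].

**Random media.** For almost every environment, (Hom) follows from the semigroup convergence in [F4, Theorem 4.4], under assumptions (A1)–(A8) of [F3]. Their main content is a stationary ergodic point process of finite positive intensity, with irreducible symmetric rates $\omega_{xy}$ such that $\sum_y\omega_{0y}(1+|y|^2)$ is Palm integrable. Hence Theorems 1 and 2 hold, quenched, for all these models. They include supercritical percolation clusters, Mott hopping, and positive ergodic conductances on $\mathbb Z^d$ with finite mean. In the last case, if $1/\omega$ also has finite mean, the mixing condition is automatic by Lemma 7.1.

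**Method.** A one-block estimate [GPV] normally uses the geometry of the graph. Here the blocks are instead built from a metric defined by the law of the configuration (§3). A div–curl lemma, in the spirit of Murat and Tartar, handles energy that concentrates on a vanishing fraction of the bonds. I also use the corrected test functions of [JL, GJ], the exponential martingales of [KOV], and Yau's relative entropy method [Y].

## 2. Preliminaries

We assume (Hom) in §§2–6. The closed ball of radius $R$ about the origin is $B_R$, and $\operatorname{Ent}$ denotes relative entropy.

**Reduction to finite graphs.** For fixed $n$, non-explosion implies that the backward stirring paths from $(V_n\cap B_n)\times[0,n]$ visit finitely many sites almost surely. Choose $r_n\ge n$ so that they stay in $B_{r_n}$ with probability at least $1-e^{-nN}$. Deleting the sites outside $B_{r_n}$ changes the process on $B_n\times[0,n]$ with probability at most $e^{-nN}$. This affects none of our hypotheses or conclusions. From now on $V_n$ is finite, although $|V_n|/N$ is unbounded.

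**Notation.** Put $\partial f(x,y)=f(y)-f(x)$ and $\bar f(x,y)=\frac12(f(x)+f(y))$, so that $\partial(fg)=\bar f\partial g+\bar g\partial f$. For symmetric $\Psi$ put
$$[\![\Psi]\!]=\frac1N\sum_{\{x,y\}}c_{xy}\Psi(x,y),\qquad\mathcal E_n(f,g)=[\![\partial f\,\partial g]\!]=-\langle f,L_ng\rangle_n ,$$
and $\mathcal E_n(f)=\mathcal E_n(f,f)$. The spectral theorem gives $\mathcal E_n(P^n_tf)\le\langle f,f\rangle_n/t$.

Let $\|f\|_{\rm loc}=\sum_{R\ge1}2^{-R}(1\wedge\int_{B_R}|f|\,dm_n)$, with $dx$ in place of $m_n$ for limit functions. Let $\mathcal W_n(\mu,\nu)$ be the infimum of $\mathbb E\|\eta-\xi\|_{\rm loc}$ over couplings of $\mu$ and $\nu$. Then $\mathcal W_n(\nu_a,\nu_b)\le\|a-b\|_{\rm loc}$. If $a_n\to a$ and $b_n\to b$ strongly, then $\|a_n-b_n\|_{\rm loc}\to\|a-b\|_{\rm loc}$, by approximating $a,b$ with continuous functions.

**Comparison.** For $v\ge0$ and an exclusion process $\zeta_t$ with deterministic initial state, Liggett's inequality [L, VIII.1] gives
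$$\mathbb E\prod_xv(x)^{\zeta_t(x)}\le\prod_x(P^n_tv(x))^{\zeta_0(x)}.\tag{1}$$
Indeed, for $v>0$ and $v_s=P^n_{t-s}v$, the process $\prod_x v_s(x)^{\zeta_s(x)}$ is a supermartingale, because $v_s(x)/v_s(y)+v_s(y)/v_s(x)\ge2$. By duality, the two-particle case shows that a process started from a product law has nonpositive pair covariances at every time. Point masses count as product laws.

### 2.1 Corrected test functions

For $H\in C_c^\infty(\mathbb R^d)$ define $H_n=(1-L_n)^{-1}(H-AH)$ on $V_n$.

**Lemma 2.1.** For $\varphi\in C_c$ and $t>0$,
$$\int_{B_R}|P^n_t\varphi-P_t\varphi|\,dm_n\to0,\qquad\lim_{R\to\infty}\limsup_n\int_{B_R^c}|P^n_t\varphi|\,dm_n=0 .$$
Moreover $H_n$ is uniformly bounded, and $L_nH_n-AH=H_n-H\to0$ in $L^1(m_n)$.

*Proof.* For $g\in C_c$, expanding the square and using (Hom) at times $t$ and $2t$ gives
$$\|P^n_t\varphi-g\|_{L^2(m_n)}\to\|P_t\varphi-g\|_{L^2}.$$
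Take $g=\psi P_t\varphi$, where the cutoff $\psi$ equals $1$ on a large ball. This proves the first claim. Conservation of mass gives $\langle1-\psi,P^n_t|\varphi|\rangle_n\to\int(1-\psi)P_t|\varphi|\,dx$, which proves the second. The rest follows from $H_n=\int_0^\infty e^{-t}P^n_t(H-AH)\,dt$ and dominated convergence. ∎

Consequently
$$\mathcal E_n(u,H_n)=-\langle u,AH\rangle_n+o(1)\|u\|_\infty.\tag{2}$$
Lemma 2.1 and symmetry also show that $(P^n_ta_n)m_n\to P_t\gamma\,dx$ if $0\le a_n\le1$ and $a_nm_n\to\gamma\,dx$. Likewise $P^n_t\gamma\to P_t\gamma$ strongly for continuous $\gamma:\mathbb R^d\to[0,1]$.

The *$R$-localized process* $\eta^R_t$ is obtained by resampling $\eta_0$ outside $B_R$ from $\nu_{1/2}$ and using the same clocks. Its initial density with respect to $\nu_{1/2}$ is at most $2^{Nm_n(B_R)}$. Also
$$\mathbb P(\eta_t(x)\ne\eta^R_t(x))\le P^n_t1_{B_R^c}(x),\qquad\lim_{R\to\infty}\limsup_n\|P^n_t1_{B_R^c}\|_{\rm loc}=0.\tag{3}$$

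### 2.2 A div–curl lemma

Call a sequence $u_n$ *tame* if $\|u_n\|_\infty+\mathcal E_n(u_n)$ is bounded. Products of tame sequences are tame, and $H_n$ is tame by (2).

A *field* is a finite sum $F=\sum_iG^i\nabla H^i$, with $H^i\in C_c^\infty$ and $G^i$ either in $C_c^\infty$ or constant. Its discretization is $F_n=\sum_i\overline{G^i_n}\,\partial H^i_n$, where constants are left unchanged. Every smooth compactly supported vector field $E$ is a field: write $E=\sum_iE_i\nabla H^i$, with $H^i=x_i$ near its support.

**Lemma 2.2.** Both $\|F_n\|_\infty$ and $[\![F_n^2]\!]$ are bounded, $[\![F_n^4]\!]\to0$, and $|[\![F_n\partial u]\!]|\le C\|u\|_\infty$ for all $u$. For tame $u_n$,
$$[\![F_n\partial u_n]\!]=-\langle u_n,\nabla\cdot DF\rangle_n+o(1),\qquad[\![\bar u_nF_n^2]\!]=\langle u_n,|F|_D^2\rangle_n+o(1).$$

*Proof.* Fix $H$. Put $G=H^2$ and $e=\int H^2|\nabla H|_D^2\,dx$. By (2), $\mathcal E_n(H_n^3,H_n)\to3e$, while $\mathcal E_n(H_n^2,G_n)$ and $\mathcal E_n(G_n)$ both tend to $4e$. The identity
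$$(\partial f)^4=4\,\partial(f^3)\,\partial f-3\,(\partial(f^2))^2$$
therefore gives
$$[\![(\partial H_n)^4]\!]+3\mathcal E_n(H_n^2-G_n)\to12e-12e=0 .$$
Both terms are nonnegative, so both tend to $0$. Since $|F_n|\le C\sum_i|\partial H^i_n|$, the first three claims follow.

Next, $\bar u(\partial f)^2=\partial(uf)\,\partial f-\frac12\partial u\,\partial(f^2)$. For tame $u_n$, this and (2) give
$$[\![\bar u_n(\partial H_n)^2]\!]=\mathcal E_n(u_nH_n,H_n)-\tfrac12\mathcal E_n(u_n,G_n)+o(1)=\langle u_n,|\nabla H|_D^2\rangle_n+o(1).$$
By polarization, for arbitrary $G,H\in C_c^\infty$,
$$[\![\bar u_n\,\partial G_n\,\partial H_n]\!]=\langle u_n,\nabla G\cdot D\nabla H\rangle_n+o(1).\tag{4}$$
Both claims about $[\![F_n\partial u]\!]$ now follow from (2), (4) and
$$[\![\overline{G_n}\,\partial H_n\,\partial u]\!]=\mathcal E_n(G_nu,H_n)-[\![\bar u\,\partial G_n\,\partial H_n]\!].$$

Finally, expand $F_n^2$ and replace $\bar u_n\overline{G^i_n}\,\overline{G^j_n}$ by $\overline{u_nG^i_nG^j_n}$. The error is at most
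$$C\,[\![(|\partial G^i_n|+|\partial G^j_n|)\,|\partial H^i_n\,\partial H^j_n|]\!],$$
which tends to $0$ by Hölder's inequality. Now apply (4). ∎

Time-dependent test functions are corrected at each time. Correction commutes with $\partial_t$, and all the bounds above are uniform in $t$. In particular $H_{n,t}-H_t\to0$ in $L^1(m_n)$ uniformly in $t$.

### 2.3 Exponential estimates

Define
$$\mathcal H_n(\eta,F_n)=[\![e^{-F_n\partial\eta}-1]\!],\qquad Q_n(\eta,F_n)=\tfrac12[\![F_n^2(\partial\eta)^2]\!].$$
Since $[\![|F_n|^3]\!]\to0$, we have, uniformly in $\eta$,
$$\mathcal H_n(\eta,F_n)=-[\![F_n\partial\eta]\!]+Q_n(\eta,F_n)+o(1)=O(1).\tag{5}$$
We use the mean-one martingale
$$M_t=\exp N\Big\{\langle\eta_t,H_{n,t}\rangle_n-\langle\eta_0,H_{n,0}\rangle_n-\int_0^t\big[\langle\eta_s,\partial_sH_{n,s}\rangle_n+\mathcal H_n(\eta_s,\partial H_{n,s})\big]ds\Big\}.$$
Let $\operatorname{osc}(\pi,\theta)=\sup_{|t-s|\le\theta}\operatorname{dist}(\pi_t,\pi_s)$.

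**Lemma 2.3.** Let $\delta>0$.

(a) We have $\lim_{\theta\to0}\limsup_nN^{-1}\log\sup_\eta\mathbb P_\eta(\operatorname{osc}(\pi^n,\theta)>\delta)=-\infty$. If $D=0$, the limsup is $-\infty$ already for $\theta=T$.

(b) Suppose $\|\eta^n-\xi^n\|_{\rm loc}\to0$. Run the processes from $\eta^n$ and $\xi^n$ with the same clocks. Their empirical paths satisfy $N^{-1}\log\mathbb P(\operatorname{dist}_T(\pi^n,\tilde\pi^n)>\delta)\to-\infty$.

*Proof.* (a) Take $H=\pm b\varphi$. Doob's inequality and (5) give
$$\mathbb P_\eta\Big(\sup_{t\le\theta}|\langle\eta_t-\eta_0,\varphi\rangle_n|>\delta\Big)\le2e^{-N(b\delta-C_b\theta-o(1))}.$$
Take a union bound over $\lceil T/\theta\rceil$ intervals and finitely many $\varphi_j$. Let $\theta\to0$ and then $b\to\infty$. If $D=0$, then $\mathcal H_n\to0$ uniformly by (2), so we may take $C_b=0$.

(b) The discrepancy $\zeta_t=|\eta_t-\xi_t|$ is an exclusion process. By (1) and Lemma 2.1, for all $b>0$,
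$$\mathbb Ee^{bN\langle\zeta_t,|\varphi|\rangle_n}\le\exp\big\{N\langle\zeta_0,P^n_t(e^{b|\varphi|}-1)\rangle_n\big\}=e^{o(N)}.$$
This gives the claim on any finite grid of times, and (a) extends it to $[0,T]$. ∎

Since (b) holds for all such sequences, it is uniform over pairs with $\|\eta-\xi\|_{\rm loc}\le\varepsilon_n$, for any $\varepsilon_n\to0$.

If $D=0$, then $I$ vanishes on the constant paths in $\mathcal C$ and is infinite elsewhere. Theorem 1 then follows from Lemma 2.3(a) and the classical LDP for product measures. **In §§3–5 we assume $D\ne0$.**

## 3. Local equilibrium

For a law $\mu$ on $\{0,1\}^{V_n}$ define
$$\mathsf h(x,y)^2=\sum_\eta\big(\sqrt{\mu(\eta^{xy})}-\sqrt{\mu(\eta)}\big)^2,\qquad\mathcal F_n(\mu)=[\![\mathsf h^2]\!],$$
where $\eta^{xy}$ is $\eta$ with the values at $x,y$ exchanged. This exchange moves $\mu$ by at most $\mathsf h(x,y)$ in total variation.

The function $\mathsf h$ is a pseudometric on $V_n$. To see this, fix distinct $x,y,z$. Group configurations by their values off these three sites and their number of particles on them. Each nontrivial class consists of three configurations $\eta^{(x)},\eta^{(y)},\eta^{(z)}$, labelled by the site that differs from the other two. Then
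$$\mathsf h(x,y)^2=2\sum_{\rm classes}\Big(\sqrt{\mu(\eta^{(x)})}-\sqrt{\mu(\eta^{(y)})}\Big)^2,$$
and Minkowski's inequality gives the triangle inequality.

In the next three statements, $\mu_n$ are laws with $\sup_n\mathcal F_n(\mu_n)<\infty$, $u_n(x)=\mu_n[\eta(x)]$, and $K$ is a closed ball.

**Lemma 3.1 (blocks).** For each $k\ge2$ there are $\delta_n\to0$ and disjoint $k$-point subsets of $V_n\cap K$ that cover all but $o(N)$ of its points, each with $\mathsf h$-diameter and Euclidean diameter at most $\delta_n$.

*Proof.* Let $g_n(z)=\int_0^\infty e^{-t}P^n_t(z,z)\,dt$. By (Hom), the measures $m_n(dx)P^n_t(x,dy)$ converge vaguely to $dx\,P_t(x,dy)$. As $D\neq0$, the limit gives no mass to the compact set $\{(x,x):x\in K\}$. Hence $\int_Kg_n\,dm_n\to0$. The Cauchy–Schwarz inequality for the operator $1-L_n$ gives
$$f(z)^2\le Ng_n(z)\big(\mathcal E_n(f)+\langle f,f\rangle_n\big).\tag{6}$$

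Choose $H\in C_c^\infty$ equal to $2$ on $K$. The set $K_n=\{x\in V_n\cap K:H_n(x)\ge1\}$ omits only $o(N)$ points of $V_n\cap K$. Fix $\delta>0$, and let $S\subset K_n$ be a maximal set with pairwise $\mathsf h$-distances at least $\delta$.

The functions $\psi_z=(1-2\mathsf h(z,\cdot)/\delta)_+$, $z\in S$, have disjoint supports. So $\sum_z(\partial\psi_z)^2\le8\mathsf h^2/\delta^2$. For $f_z=\psi_zH_n$ we obtain
$$\sum_{z\in S}\big(\mathcal E_n(f_z)+\langle f_z,f_z\rangle_n\big)\le16\delta^{-2}\|H_n\|_\infty^2\mathcal F_n(\mu_n)+2\mathcal E_n(H_n)+\langle H_n,H_n\rangle_n\le C_\delta .$$
Since $f_z(z)\ge1$, (6) gives $N^{-1}\sum_{z\in S}1/g_n(z)\le C_\delta$. By Cauchy–Schwarz,
$$(|S|/N)^2\le C_\delta\int_Kg_n\,dm_n\to0 .$$

Thus $K_n$ splits into $o(N)$ cells of $\mathsf h$-diameter at most $2\delta$. Intersect these with a fixed finite partition of $K$ of mesh $\delta$. Cut each resulting cell into $k$-point sets, discarding fewer than $k$ points from each. Finally let $\delta\to0$ slowly with $n$. ∎

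For a block $\Lambda$, write $f^\Lambda$ for the average of $f$ over $\Lambda$.

**Proposition 3.2.** Let $a:\mathbb R^d\to[0,1]$ be continuous. There are functions $\Delta_n:V_n\to[-1,1]$ such that, for every field $F$,
$$\mu_n[Q_n(\cdot,F_n)]=\big\langle\chi(a)+\chi'(a)(u_n-a)-\Delta_n,\ |F|_D^2\big\rangle_n+o(1),\tag{7}$$
and the following hold for every $K$.

(i) $\int_K\Delta_n^-\,dm_n\to0$.

(ii) If $a_n:V_n\to[0,1]$ and $\int_K|a_n-a|\,dm_n\to0$, then $\int_K|\Delta_n|\,dm_n\le N^{-1}\operatorname{Ent}(\mu_n|\nu_{a_n})+o(1)$.

(iii) If $\mu_n$ has nonpositive pair covariances, then $\int_K|\Delta_n-(u_n-a)^2|\,dm_n\to0$.

*Proof.* For $x\ne y$ put $q(x,y)=\frac12\mu_n[(\eta(x)-\eta(y))^2]$. For two pairs of distinct points,
$$|q(x,y)-q(x',y')|\le\mathsf h(x,x')+\mathsf h(y,y').$$
Indeed, move one coordinate at a time by an exchange, in an order that avoids the diagonal. Such an order exists unless $(x',y')=(y,x)$, and then the left side is zero. Define
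$$w_n(x)=1\wedge\min_{y\ne z}\{q(y,z)+\mathsf h(x,y)+\mathsf h(x,z)\}.$$
Then $|\partial w_n|\le2\mathsf h$, so $w_n$ is tame. The triangle inequality also gives $|w_n(x)-q(x,y)|\le\mathsf h(x,y)$. Therefore
$$\big|[\![(q-\bar w_n)F_n^2]\!]\big|\le\mathcal F_n(\mu_n)^{1/2}[\![F_n^4]\!]^{1/2}\to0 .$$
Since $\mu_n[Q_n]=[\![qF_n^2]\!]$, Lemma 2.2 proves (7) with
$$\Delta_n(x)=\mu_n[(\eta(x)-a(x))^2]-w_n(x).$$
Here we used $(\eta-a)^2=\chi(a)+\chi'(a)(\eta-a)$ for $\eta\in\{0,1\}$.

Take the blocks of Lemma 3.1. The average of $q$ over distinct pairs in a block $\Lambda$ is $\frac k{k-1}\mu_n[\chi(\eta^\Lambda)]$. For $x\in\Lambda$ this differs from $w_n(x)$ by at most $3\delta_n$. Also $|u_n(x)-u_n^\Lambda|\le\delta_n$. Hence
$$\Delta_n(x)=\mu_n[(\eta^\Lambda-a(x))^2]+O(\delta_n+1/k).\tag{8}$$
Letting $n\to\infty$ and then $k\to\infty$ proves (i). It also proves (iii), since in that case $\operatorname{Var}(\eta^\Lambda)\le1/(4k)$.

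For (ii), replace $a(x)$ by $a_n^\Lambda$ in (8); the integrated error is $o(1)$. Under $\nu_{a_n}$, the variables $X_\Lambda=\sqrt k(\eta^\Lambda-a_n^\Lambda)$ are independent. Hoeffding's lemma gives $\nu_{a_n}[e^{sX_\Lambda}]\le e^{s^2/8}$, and hence $\nu_{a_n}[e^{X_\Lambda^2}]\le\sqrt2$. The entropy inequality gives
$$\sum_\Lambda\mu_n[X_\Lambda^2]\le\operatorname{Ent}(\mu_n|\nu_{a_n})+O(N/k).$$
Divide by $N$, and let $n\to\infty$ and then $k\to\infty$. ∎

The next lemma is in the spirit of Kosygina's results on specific entropy [Ko].

**Lemma 3.3.** If $\mu_n$ has nonpositive pair covariances, then $\mathcal W_n(\mu_n,\nu_{u_n})\to0$.

*Proof.* Fix $K$ and $k$, and let $U$ be the union of the blocks. Write $\mathsf S$ for Shannon entropy under $\mu_n$, and $\mathsf s(r)$ for the entropy of a Bernoulli$(r)$ variable. Since conditioning reduces entropy,
$$\operatorname{Ent}(\mu_n|_U\,|\,\nu_{u_n}|_U)\le\sum_\Lambda\Big\{\sum_{x\in\Lambda}\mathsf s(u_n(x))-\mathsf S\big(\eta|_\Lambda\,\big|\,\eta|_{\Lambda^c}\big)\Big\}.\tag{9}$$

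Symmetrizing $\mu_n$ over the permutations of one block moves it by at most $k\delta_n$ in total variation. This changes the conditional entropy of that block by $o(1)$, uniformly in the block. Indeed, this entropy is a sum, over outside configurations, of one continuous $1$-homogeneous function $\phi$ on $[0,\infty)^{2^k}$. By compactness,
$$|\phi(p)-\phi(p')|\le\varepsilon(|p|_1+|p'|_1)+C_{\varepsilon,k}|p-p'|_1 .$$
After symmetrization, the conditional entropy is at least
$$\mu_n\Big[\log\binom k{k\eta^\Lambda}\Big]\ge k\,\mu_n[\mathsf s(\eta^\Lambda)]-\log(k+1).$$
We have $\operatorname{Var}(\eta^\Lambda)\le1/(4k)$, and $\mathsf s$ is uniformly continuous. So (9) is at most $N(\varepsilon_k+o(1))$, with $\varepsilon_k\to0$ as $k\to\infty$.

Marton's inequality [M] couples any law on $\{0,1\}^U$ to a product law with at most $(|U|\operatorname{Ent}/2)^{1/2}$ expected disagreements. Extend this coupling to $V_n$. Let $n\to\infty$, then $k\to\infty$, then $K\uparrow\mathbb R^d$. ∎

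**Use along the dynamics.** Let $\mu_t$ evolve with exchange rates $c_{xy}e^{-E_{n,t}\partial\eta}$, where $E$ is a smooth time-dependent field, possibly zero. From $\log r\le2(\sqrt r-1)$ we get
$$\frac1N\frac d{dt}\operatorname{Ent}(\mu_t|\nu_{1/2})\le-[\![\mathsf h^2]\!]+C[\![\,|E_{n,t}|\,\mathsf h]\!]\le-\tfrac12\mathcal F_n(\mu_t)+C'.$$
So $\int_0^T\mathcal F_n(\mu_t)\,dt$ is bounded whenever $\operatorname{Ent}(\mu_0|\nu_{1/2})=O(N)$. This covers localized processes with fixed $R$. We then have the following principle.

> **(Av)** Let $e_n(t)\ge0$ be measurable and uniformly bounded. Suppose that, for each $t$, $e_n(t)\to0$ along every subsequence on which $\mathcal F_n(\mu_t)$ is bounded. Then $\int_0^Te_n(t)\,dt\to0$.

To prove it, apply dominated convergence to $e_n(t)1_{\{\mathcal F_n(\mu_t)\le M\}}$. The remaining times have measure $O(1/M)$.

## 4. The upper bound

**The rate function.** For $H\in C_c^\infty([0,T]\times\mathbb R^d)$ and continuous $a:[0,T]\times\mathbb R^d\to[0,1]$, put
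$$\Phi_{H,a}(\pi)=\ell(\pi,H)-\int_0^T\!\!\int|\nabla H_t|_D^2\,\big(a_t^2\,dx+(1-2a_t)\,d\pi_t\big)\,dt .$$
This functional is uniformly continuous for $\operatorname{dist}_T$. Since $a^2+(1-2a)\rho=\chi(\rho)+(\rho-a)^2$, we have $I=\sup_{H,a}\Phi_{H,a}$ on the closed set $\mathcal C$. So $I$ is lower semicontinuous.

Let $\sigma=D^{1/2}$. If $I(\rho)<\infty$, scaling $H$ gives $\ell(\rho,H)^2\le4I(\rho)\iint\chi(\rho)|\sigma\nabla H|^2$. The Riesz theorem then provides a vector field $J$ with
$$\partial_t\rho=A\rho-2\nabla\cdot(\sigma J),\qquad\iint\frac{|J|^2}{\chi(\rho)}\le I(\rho).\tag{10}$$
The equation holds in distributions, and $0/0=0$. By (10), level sets of $I$ are equicontinuous, hence compact. Also $I(\rho)=0$ exactly when $\rho_t=P_t\rho_0$, by uniqueness of bounded solutions of the heat equation.

**A one-sided superexponential estimate.** Define the uniformly bounded function
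$$W_t(\eta)=Q_n(\eta,\partial H_{n,t})-\langle(\eta-a_t)^2,|\nabla H_t|_D^2\rangle_n .$$
For $b>0$, the Feynman–Kac bound [KL, Appendix 1, Lemma 7.2] reads
$$\frac1N\log\mathbb E_{\nu_{1/2}}e^{bN\int_0^TW_t(\eta_t)dt}\le\int_0^T\sup_\mu\big\{b\,\mu[W_t]-\tfrac12\mathcal F_n(\mu)\big\}\,dt .$$
The maximizers have bounded $\mathcal F_n$. By Proposition 3.2(i), the integrand has limsup at most $0$ for each $t$. Since $b$ is arbitrary, for every $\delta>0$ there are $b_n\to\infty$ such that
$$\mathbb P_{\nu_{1/2}}\Big(\int_0^TW_t(\eta_t)\,dt>\delta\Big)\le e^{-Nb_n}.\tag{11}$$

**Local bounds.** By (2) and (5), uniformly over paths,
$$N^{-1}\log M_T=\Phi_{H,a}(\pi^n)-\int_0^TW_t(\eta_t)\,dt+o(1).$$
Take any initial configurations and localize them at radius $R_n$, where $R_n\to\infty$ so slowly that $m_n(B_{R_n})\le b_n$. For the localized process, the event in (11) has probability at most $e^{-Nb_n(1-\log2)}$. By Lemma 2.3(b), the localized and original paths are superexponentially close. Since $\mathbb EM_T=1$ and $\delta$ is arbitrary, for every real $s$,
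$$\limsup_nN^{-1}\log\sup_\eta\mathbb P_\eta\big(\Phi_{H,a}(\pi^n)\ge s\big)\le-s .$$
Hence, for $\rho\in\mathcal C$,
$$\lim_{\delta\to0}\limsup_nN^{-1}\log\sup_\eta\mathbb P_\eta\big(\operatorname{dist}_T(\pi^n,\rho)<\delta\big)\le-I(\rho).$$

In case (b), small balls around paths with $\rho_0\ne\gamma$ eventually have probability zero. In case (a), conditioning on $\eta_0$ contributes the extra factor $\nu_\gamma(\operatorname{dist}(\pi^n_0,\rho_0)<\delta)$. By the exponential Chebyshev inequality, its rate as $\delta\to0$ is at least
$$\sup_{G\in C_c}\int\big[G\rho_0-\log(1-\gamma+\gamma e^G)\big]dx=h(\rho_0|\gamma).$$
This formula also shows that $h(\cdot|\gamma)$ is lower semicontinuous.

**Closed sets.** Fix $M>0$. By Lemma 2.3(a), choose $\theta_j>0$ so that $\{\operatorname{osc}(\pi^n,\theta_j)>1/j\}$ has probability at most $e^{-MN}$ for large $n$. The set
$$\mathcal C_M=\{\rho\in\mathcal C:\operatorname{osc}(\rho,\theta_j)\le1/j\text{ for all }j\}$$
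is compact. Given $\delta>0$, the Arzelà–Ascoli argument provides $j_0$ such that, for large $n$, every empirical path satisfying the first $j_0$ bounds lies within $\delta$ of $\mathcal C_M$.

Given a closed set, cover $\mathcal C_M$ by finitely many open balls, each of which either misses the set or is centered in it and obeys the local bound. Letting $M\to\infty$ proves both upper bounds in Theorem 1. ∎

## 5. The lower bound

### 5.1 Tilting towards a smooth path

Let $\rho$ be such that $\lambda=\log\frac\rho{1-\rho}\in C_c^\infty([0,T]\times\mathbb R^d)$. Let $E$ be a smooth compactly supported vector field on $[0,T]\times\mathbb R^d$. Define
$$r=\partial_t\rho-A\rho+2\nabla\cdot(\chi(\rho)DE),\qquad Z=D(\nabla\lambda-2E),$$
$$\beta=e^{T\|Z\cdot\nabla\lambda\|_\infty}\iint\frac{|r|}{\chi(\rho)}\,dx\,dt .$$
Put $a_{n,t}=(1+e^{-\lambda_{n,t}})^{-1}$, so that $a_{n,t}-\rho_t\to0$ in $L^1(m_n)$ uniformly in $t$. Let $\mathbb Q_n$ be the law of the process with rates $c_{xy}e^{-E_{n,t}\partial\eta}$ started from $\nu_{a_{n,0}}$, and let $\mu_t$ be its marginals.

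**Lemma 5.1.** There is a constant $C_E$, depending only on $E$ and $D$, such that
$$\limsup_n\sup_{t\le T}N^{-1}\operatorname{Ent}(\mu_t|\nu_{a_{n,t}})\le\beta,$$
$$\limsup_nN^{-1}\operatorname{Ent}(\mathbb Q_n|\mathbb P_{\nu_{a_{n,0}}})\le\iint\chi(\rho)|E|_D^2+C_E\sqrt\beta .$$

*Proof.* Write $\nu_t=\nu_{a_{n,t}}$, $y(t)=N^{-1}\operatorname{Ent}(\mu_t|\nu_t)$ and $u_t=\mu_t[\eta]$. We have $\operatorname{Ent}(\mu_0|\nu_{1/2})\le CN\int|\lambda_{n,0}|\,dm_n=O(N)$, so (Av) applies.

Let $\mathcal L_t^*$ be the adjoint of the tilted generator with respect to counting measure. Yau's inequality, which follows from $\log s\le s-1$, is $Ny'\le\mu_t[(\mathcal L_t^*\nu_t-\partial_t\nu_t)/\nu_t]$. Explicitly,
$$y'\le\mu_t\big[\mathcal H_n(\cdot,\partial\lambda_n-E_n)-\mathcal H_n(\cdot,E_n)\big]-\langle u_t-a_{n,t},\partial_t\lambda_n\rangle_n.\tag{12}$$
The right side is uniformly bounded by (5).

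Fix $t$ and a subsequence on which $\mathcal F_n(\mu_t)$ is bounded. Then $u_t$ is tame, since $|\partial u_t|\le\mathsf h$. By (5), Lemma 2.2 and Proposition 3.2 with $a=\rho_t$, the right side of (12) equals
$$\langle u,\nabla\cdot Z\rangle_n+\langle\chi(\rho)+\chi'(\rho)(u-\rho)-\Delta_n,\,Z\cdot\nabla\lambda\rangle_n-\langle u-\rho,\partial_t\lambda\rangle_n+o(1).$$
Use $\nabla\rho=\chi(\rho)\nabla\lambda$, $\partial_t\rho=\chi(\rho)\partial_t\lambda$ and $\int\nabla\cdot(\rho Z)\,dx=0$. The expression becomes
$$-\langle u-\rho,\,r/\chi(\rho)\rangle_n-\langle\Delta_n,Z\cdot\nabla\lambda\rangle_n+o(1).$$
Proposition 3.2(ii) and (Av) now give
$$y'(t)\le\int\frac{|r_t|}{\chi(\rho_t)}\,dx+\|Z\cdot\nabla\lambda\|_\infty\,y(t)+e_n(t),\qquad e_n\ge0,\quad\int_0^Te_n\,dt\to0 .$$
As $y(0)=0$, Gronwall's lemma proves the first claim.

For the second, let $\phi(s)=se^s-e^s+1=s^2/2+O(|s|^3)$. The entropy formula for jump processes gives
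$$N^{-1}\operatorname{Ent}(\mathbb Q_n|\mathbb P_{\nu_{a_{n,0}}})=\int_0^T\mu_t\big[[\![\phi(-E_n\partial\eta)]\!]\big]dt=\int_0^T\mu_t[Q_n(\cdot,E_n)]\,dt+o(1).$$
By Proposition 3.2(i) and (Av), this is at most
$$\int_0^T\langle\chi(\rho_t)+|u_t-\rho_t|,\,|E_t|_D^2\rangle_n\,dt+o(1).$$
Superadditivity of entropy relative to a product law and Pinsker's inequality give $\int(u_t-a_{n,t})^2dm_n\le y(t)/2$. Cauchy–Schwarz completes the proof. ∎

### 5.2 Approximation

**Lemma 5.2.** If $I(\rho)<\infty$, there are pairs $(\rho^j,E^j)$ as in §5.1 such that
$$\operatorname{dist}_T(\rho^j,\rho)\to0,\qquad\rho^j_0\to\rho_0\text{ in }L^1_{\rm loc},$$
$$\limsup_j\iint\chi(\rho^j)|E^j|_D^2\le I(\rho),\qquad(1+C_{E^j})\sqrt{\beta_j}\to0 .$$

*Proof.* Take $J$ from (10). Extend $\rho$ beyond $T$ by the heat flow, with $J=0$. Perform three operations on $(\rho,J)$, in this order:

1. mollify in space;
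2. mollify in time, using only later times;
3. take a convex combination with $(1/2,0)$.

They preserve the linear equation in (10). They do not increase $\iint|J|^2/\chi(\rho)$, because the integrand is jointly convex. After the first operation $\rho$ is jointly continuous. So each operation can be made arbitrarily small, both in $\operatorname{dist}_T$ and in $L^1_{\rm loc}$ at time $0$. We may therefore assume that $\rho$ and $J$ are smooth and bounded, with bounded derivatives, and that $\varepsilon\le\rho\le1-\varepsilon$.

Let $\psi_R=\psi(\cdot/R)$, where $0\le\psi\le1$ is a smooth cutoff equal to $1$ on $B_1$. Solve
$$\partial_tz=Az-2\nabla\cdot(\sigma\psi_RJ),\qquad z_0=\psi_R(\rho_0-\tfrac12).$$
By Duhamel's formula, $z$ is smooth, and is a Schwartz function of $x$ uniformly in $t\le T$. The difference $z-\psi_R(\rho-\frac12)$ has zero initial value and solves the heat equation with a source that is uniformly $O(1/R)$. So it is itself uniformly $O(1/R)$.

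Thus $\tilde\rho=\frac12+z$ tends to $\rho$ locally uniformly as $R\to\infty$, and $\chi(\tilde\rho)\ge(1-O(1/R))\chi(\rho)$. With $\sigma^+$ the pseudoinverse of $\sigma$, put $E=\sigma^+\psi_RJ/\chi(\tilde\rho)$. Then
$$\chi(\tilde\rho)DE=\sigma\psi_RJ,\qquad\iint\chi(\tilde\rho)|E|_D^2\le(1+O(1/R))\iint\frac{|J|^2}{\chi(\rho)} .$$

Finally fix $R$ and $E$, and replace $\tilde\rho$ by $\frac12+\psi_{R'}z$. For large $R'$ this changes nothing on the support of $\psi_R$, and
$$r=-2\nabla\psi_{R'}\cdot D\nabla z-zA\psi_{R'}\to0\quad\text{in }L^1\text{ as }R'\to\infty .$$
Meanwhile $1/\chi$ and $\nabla\lambda$ stay bounded. Hence $\beta\to0$ with $E$ fixed. ∎

### 5.3 Changing the initial law

**Proposition 5.3.** If $I(\rho)<\infty$, there are $a_n\to\rho_0$ strongly with the following property. Whenever $\mathcal W_n(\mu_n,\nu_{a_n})\to0$ and $\delta>0$,
$$\liminf_nN^{-1}\log\mathbb P_{\mu_n}\big(\operatorname{dist}_T(\pi^n,\rho)<\delta\big)\ge-I(\rho).$$

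*Proof.* Apply Lemma 5.1 to the pairs of Lemma 5.2, and let $j=j_n\to\infty$ slowly enough. We obtain functions $a_{n,t}$ and path laws $\mathbb Q_n$, with marginals $\mu^n_t$, such that:

- $a_n:=a_{n,0}\to\rho_0$ strongly, and $a_{n,t}m_n\to\rho_t\,dx$ for all $t$;
- $\sup_t\operatorname{Ent}(\mu^n_t|\nu_{a_{n,t}})=o(N)$;
- $\operatorname{Ent}(\mathbb Q_n|\mathbb P_{\nu_{a_n}})\le N(I(\rho)+o(1))$.

Recall the entropy inequality for an event $G$:
$$\mathbb Q(G)\log\frac1{\mathbb P(G)}\le\operatorname{Ent}(\mathbb Q|\mathbb P)+\log2.\tag{13}$$
With Hoeffding's inequality under $\nu_{a_{n,t}}$, it shows that $\pi^n_t\to\rho_t\,dx$ in $\mathbb Q_n$-probability for each $t$. With Lemma 2.3(a), it gives asymptotic equicontinuity under $\mathbb Q_n$. Thus $G=\{\operatorname{dist}_T(\pi^n,\rho)<\delta/2\}$ satisfies $\mathbb Q_n(G)\to1$.

Disintegrate $\mathbb Q_n$ over the initial configuration $\xi$, and fix $\varepsilon\in(0,1)$. By Markov's inequality, the set of $\xi$ satisfying
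$$\operatorname{Ent}(\mathbb Q_{n,\xi}|\mathbb P_\xi)\le N(I(\rho)+\varepsilon),\qquad\mathbb Q_{n,\xi}(G)\ge1-\varepsilon$$
has $\nu_{a_n}$-probability bounded away from zero for large $n$. For these $\xi$, (13) gives
$$\mathbb P_\xi(G)\ge\exp\Big\{-\frac{N(I(\rho)+\varepsilon)+\log2}{1-\varepsilon}\Big\}.$$
Since $\mathcal W_n(\mu_n,\nu_{a_n})\to0$, a sample of $\mu_n$ lies within $o(1)$ of this set in $\|\cdot\|_{\rm loc}$ with probability bounded away from zero. Apply Lemma 2.3(b) and let $\varepsilon\to0$. ∎

**Lower bound in Theorem 1(a).** Suppose $h(\rho_0|\gamma)+I(\rho)<\infty$. By approximating $\rho_01_{B_j}+\gamma1_{B_j^c}$, choose continuous $b^j:\mathbb R^d\to(0,1)$, equal to $\gamma$ off a compact set, such that
$$b^j\to\rho_0\text{ in }L^1_{\rm loc},\qquad h(b^j|\gamma)\to h(\rho_0|\gamma).$$
Under $\nu_{b^j}$, the variable $N^{-1}\log(d\nu_{b^j}/d\nu_\gamma)$ tends to $h(b^j|\gamma)$ in probability.

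Let $j=j_n\to\infty$ slowly. Let $\mu_n$ be $\nu_{b^{j_n}}$ conditioned on this variable being at most $h(\rho_0|\gamma)+\varepsilon$. The conditioning event has probability tending to $1$. Hence $\mathcal W_n(\mu_n,\nu_{a_n})\to0$, and $\mu_n\le2e^{N(h(\rho_0|\gamma)+\varepsilon)}\nu_\gamma$ for large $n$. Proposition 5.3 gives the lower bound. ∎

**Lower bound in Theorem 1(b).** Suppose $I_\gamma(\rho)<\infty$. Let $\mu^n_t$ now be the law at time $t$ of the original process started from $\eta^n$, and put $u^n_t=P^n_t\eta^n$. Apply Lemma 3.3 and (Av) to the $R$-localized process, and remove the localization by (3). This gives
$$\int_0^T\mathcal W_n(\mu^n_t,\nu_{u^n_t})\,dt\to0 .$$
Since the configurations are well mixed,
$$\limsup_n\frac1\theta\int_0^\theta\mathcal W_n(\mu^n_t,\nu_{a_n})\,dt\le\frac1\theta\int_0^\theta\|P_t\gamma-\gamma\|_{\rm loc}\,dt .$$
The right side tends to $0$ with $\theta$. So there are $t_n\to0$ with $\mathcal W_n(\mu^n_{t_n},\nu_{a_n})\to0$.

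Proposition 5.3 gives the lower bound for the shifted path $\pi^n_{t_n+\cdot}$. By Lemma 2.3(a) on $[0,T+1]$, this path is superexponentially close to $\pi^n$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Put $\rho_t=P_t\gamma$. In both cases the initial law is a product, and $\mathbb E\eta_t\to\rho_t$ strongly for $t>0$.

**Step 1.** We show that, for $H\in C_c^\infty([0,T]\times\mathbb R^d)$,
$$\int_0^TQ_n(\eta_t,\partial H_{n,t})\,dt\to\iint\chi(\rho)|\nabla H|_D^2\quad\text{in }L^1(\mathbb P).\tag{14}$$
If $D=0$, this follows from (2). Otherwise let $X=\int_0^TW_t(\eta_t)\,dt$, with $W$ as in §4, and let $X^R$ be its $R$-localized version.

The variables $X^R$ are bounded, so (11) gives $\mathbb E(X^R)^+\to0$. Proposition 3.2(iii) and (Av) then give
$$\mathbb E|X^R|=-\mathbb EX^R+o(1)=\int_0^T\langle(\mathbb E\eta^R_t-a_t)^2,|\nabla H_t|_D^2\rangle_n\,dt+o(1).$$
Choose a continuous $\psi$ with $1_{B_{R-1}}\le\psi\le1_{B_R}$. For $t>0$, the sequence $v_n=1-P^n_t\psi$ is tame. By (3) and Lemma 2.2,
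$$\mathbb E\big|Q_n(\eta_t,\partial H_{n,t})-Q_n(\eta^R_t,\partial H_{n,t})\big|\le[\![\bar v_n(\partial H_{n,t})^2]\!]\to\int(1-P_t\psi)|\nabla H_t|_D^2\,dx .$$
The limit vanishes as $R\to\infty$. The other term of $W_t$ is handled directly by (3). Therefore
$$\limsup_n\mathbb E|X|\le\iint(\rho-a)^2|\nabla H|_D^2 .$$

The term $\langle(\eta_t-a_t)^2,|\nabla H_t|_D^2\rangle_n$ is affine in $\eta_t$. Its variance is $O(1/N)$, by the nonpositive covariances applied separately to the positive and negative coefficients. Its mean tends to $\int(\chi(\rho_t)+(\rho_t-a_t)^2)|\nabla H_t|_D^2\,dx$. Letting $a\to\rho$ in $L^2_{\rm loc}$ proves (14).

**Step 2.** Fix finitely many $t_i\le T$ and $\varphi_i\in C_c^\infty$. Put $f^n_s=\sum_i1_{\{s\le t_i\}}P^n_{t_i-s}\varphi_i$, and define $f_s$ in the same way with $P$ in place of $P^n$. Dynkin's formula gives
$$\sum_iY^n_{t_i}(\varphi_i)=Y^n_0(f^n_0)+\mathcal M^n_T .$$
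Here $\mathcal M^n$ is a martingale with jumps $O(N^{-1/2})$ and predictable bracket $2\int_0^TQ_n(\eta_s,\partial f^n_s)\,ds$.

For $t\le t'$,
$$2\int_0^t\mathcal E_n(P^n_{t-s}\varphi,P^n_{t'-s}\psi)\,ds=\langle\varphi,(P^n_{t'-t}-P^n_{t'+t})\psi\rangle_n .$$
Together with (Hom) and (2), this yields
$$\int_0^T\mathcal E_n(f^n_s-H_{n,s})\,ds\to\iint|\nabla(f-H)|_D^2 .$$
The limit can be made arbitrarily small by the choice of $H$. The map $g\mapsto Q_n(\eta,\partial g)^{1/2}$ is a seminorm dominated by $\mathcal E_n^{1/2}$. So (14) shows that the bracket converges in probability to $2\iint\chi(\rho)|\nabla f|_D^2$.

Apply the martingale central limit theorem conditionally on $\eta_0$. It shows that $\mathcal M^n_T$ is asymptotically centered Gaussian with this variance, and asymptotically independent of $\eta_0$.

Finally, $Y^n_0(f^n_0)$ is a sum of independent centered terms of size $O(N^{-1/2})$. Its variance tends to $\int\kappa f_0^2\,dx$ by Lemma 2.1. Lindeberg's theorem and the Cramér–Wold device complete the proof. ∎

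## 7. Proof of Theorem 3

**Lemma 7.1.** Let $V_n=\mathbb Z^d/n$, $N=n^d$ and $c^n_{x/n,y/n}=n^2\omega_{xy}$. Assume (Hom) and
$$\sup_nn^{-d}\sum_{|x|\le n,\ |y-x|=1}\omega_{xy}^{-1}<\infty .$$
Then every sequence of configurations with a profile is well mixed.

*Proof.* For a cutoff $\psi\in C_c$, the functions $v_n=P^n_t(\psi\eta^n)$ have bounded energy. Summing over the nearest-neighbor bonds in a fixed macroscopic ball,
$$n^{1-d}\sum|\partial v_n|\le\mathcal E_n(v_n)^{1/2}\Big(n^{-d}\sum\omega_{xy}^{-1}\Big)^{1/2}\le C .$$
So the piecewise constant extensions of $v_n$ are bounded in $BV_{\rm loc}$, and hence precompact in $L^1_{\rm loc}$. Their weak limit is $P_t(\psi\gamma)$, so they converge strongly to it. Remove the cutoff by (3). ∎

**1 ⇒ 2.** Suppose $\alpha<\infty$. By [F1, Proposition 5], for each $x$ the walk started at $\lfloor nx\rfloor/n$ converges in law at time $t$ to a Gaussian with mean $x$ and variance $2t/\alpha$. Dominated convergence gives (Hom).

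Suppose $\alpha=\infty$, and fix $\varphi\in C_c$ and $\varepsilon>0$. Let $f_n$ equal $\varphi$ at the points $\lfloor nj\varepsilon\rfloor/n$, $j\in\mathbb Z$, and be $L_n$-harmonic between them. Then
$$\mathcal E_n(f_n)\le C\sum_j\frac1{R_n(j\varepsilon,(j+1)\varepsilon)}\to0,$$
where $j$ ranges over a fixed finite set. Hence $\|P^n_tf_n-f_n\|_{L^2(m_n)}^2\le t\,\mathcal E_n(f_n)\to0$. By the maximum principle, $\limsup_n\|f_n-\varphi\|_{L^2(m_n)}\to0$ as $\varepsilon\to0$. This proves (Hom) with $D=0$.

**2 ⇒ 1.** Use the finite reduction of §2. Choose $H\in C_c^\infty$ with $H(x)=x$ on a large interval, and put
$$j_k=nc_k\big(H_n(\tfrac{k+1}n)-H_n(\tfrac kn)\big).$$
Summing from the left endpoint of $V_n$ and using Lemma 2.1, we get, uniformly in $k$,
$$j_k=n^{-1}\sum_{i\le k}L_nH_n(i/n)=DH'(k/n)+o(1).$$
Let $x<y$ be interior points of the interval. Since $H_n-H\to0$ in $L^1(m_n)$, there are lattice points $x_n\to x$ and $y_n\to y$ with $H_n(x_n)\to x$ and $H_n(y_n)\to y$. Thus
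$$y-x+o(1)=H_n(y_n)-H_n(x_n)=(D+o(1))\,R_n(x_n,y_n).$$
So $R_n(x_n,y_n)\to\alpha(y-x)$, also when $D=0$. Monotonicity of $R_n$ in its endpoints gives condition 1.

**1 and 2 ⇒ 4.** Apply Theorem 1(b), using Lemma 7.1 when $\alpha<\infty$.

**4 ⇒ 3.** The rate function $I_\gamma$ is good, and its only zero is $(P_t\gamma)_{t\le T}$. This gives the hydrodynamic limit for every deterministic sequence. Random initial data follow by conditioning.

**3 ⇒ 2.** This was shown in §1.1. ∎
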